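\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xhdr}[1]{\paragraph*{#1}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{The Complexity of Stable Information-Sharing in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the information-sharing model of Kleinberg and Ligett, every two people are
friends or enemies, and a network is $k$-stable if no $k$ or fewer people can
all gain by rearranging their links. Such networks always exist, and they can
be found in polynomial time for $k\le 4$. We settle all remaining constants:
finding a $k$-stable network is PLS-complete for every fixed $k\ge 5$. We also
determine the worst-case convergence time of the associated group-formation
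process. It is $\Theta(n^2)$ when up to three of the $n$ people may change
groups together, and $2^{\Theta(\sqrt n)}$ when four or more may do so.
\end{abstract}

\section{Introduction}

What we tell our friends tends to reach their friends as well. Someone choosing
a confidant is therefore choosing a whole circle, and may decline a welcome
conversation because of who else would hear of it. Kleinberg and Ligett
\cite{KL} turned this observation into a network formation game. In its basic
form the game always has an outcome that no coalition wants to upset. Here we
ask whether such an outcome can be found, by the participants or by a planner,
when only small coalitions are able to coordinate.

\xhdr{The Model}
There is a set $V$ of $n$ nodes, each pair of which are either {\em friends} or
{\em enemies}. An outcome is a graph $G$ on $V$, and information spreads
throughout each of its components. A node has utility $-\infty$ if its component
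contains one of its enemies; otherwise its utility is the number of other nodes
in the component. In a {\em $k$-defection}, a set $D$ of at most $k$ nodes
creates all edges inside $D$, and its members delete any of their other edges
that they wish. The network is {\em $k$-stable} if no $k$-defection strictly
benefits every member of $D$.

Repeatedly removing a largest set of mutual friends, and making it a clique,
gives a network that is $k$-stable for all $k$ \cite{KL}. This procedure is not
efficient. Kleinberg and Ligett gave polynomial-time algorithms for $k\le4$,
proved NP-hardness when $k$ is part of the input, and asked what happens for
constant $k\ge5$.

\xhdr{Our Results: Computing Stable Networks}
Our main result shows that their algorithms already cover every tractable case,
unless all problems in the local search class PLS \cite{JPY} can be solved in
polynomial time.

\begin{theorem}\label{thm:main}
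For every fixed $k\ge5$, finding a $k$-stable network is PLS-complete.
\end{theorem}

Completeness is meant in the usual sense for search problems: instances are
mapped forward and solutions are mapped back, both in polynomial time. The
instances have no weights, and finite utilities lie between $0$ and $n-1$. The
reduction gets its power from the precedence that large groups have over
small ones. We use this to run Boolean circuits whose signals travel from larger
groups to smaller ones. Information returns in the other direction through
groups that are loaded with a candidate solution while they are small, and can
grow only if the candidate is valid.

\xhdr{Our Results: Convergence Time}
The algorithms of \cite{KL} keep the nodes in groups of mutual friends, and
repeatedly let a few nodes move to a common group in which they are all better
off. Let $L(\ell,n)$ be the greatest possible number of steps in this process,
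starting from singletons, when at most $\ell$ nodes move in each step. Joining a
group takes the cooperation of one of its members, so $\ell$ movers correspond
to a defection by $\ell+1$ nodes. The value of $L(\ell,n)$ is known for
$\ell\le2$, where it is $\Theta(n^{3/2})$ \cite{DMC,BCDM}. We treat all other
$\ell$.

\begin{theorem}\label{thm:time}
$L(3,n)=\Theta(n^2)$, and $L(\ell,n)=2^{\Theta(\sqrt n)}$ for every $\ell\ge4$.
Moreover, a $4$-stable network can be constructed in $O(n^2)$ moves.
\end{theorem}

The new parts are the quadratic upper bounds, which improve on $O(n^3)$, and the
lower bound $2^{\Omega(\sqrt n)}$, which improves on $n^{\Omega(\log n)}$.

\xhdr{Organization of the Paper}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:moves}
restates stability in terms of moves between groups. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:hard} and Theorem~\ref{thm:time} in
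Section~\ref{sec:time}. These last two sections are independent of each other.

\section{Related work}\label{sec:related}

\xhdr{Coloring Games and Their Dynamics}
A partition into groups of friends is a proper coloring of the graph of
enmities. The resulting game was studied by Panagopoulou and Spirakis \cite{PS}
for individual moves, and by Escoffier, Gourv\`es and Monnot \cite{EGM} for
coalitions. The bound $L(3,n)=O(n^3)$ is from \cite{KL,EGM}.

The closest work to ours is that of Ducoffe, Mazauric and Chaintreau \cite{DMC}
and of Bermond, Chaintreau, Ducoffe and Mazauric \cite{BCDM}. Besides resolving
$\ell\le2$, they prove
\[
L(3,n)=\Omega(n^2),\qquad
n^{\Omega(\log n)}\le L(\ell,n)\le 2^{O(\sqrt n)}\quad(\ell\ge4).
\]
Their long sequences occur in an instance without enemies, where a stable outcome
is trivial to find. Accordingly, \cite{DMC} asks whether a clever scheduler can
avoid such sequences, or whether finding a partition stable against four movers
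is PLS-complete. Theorem~\ref{thm:hard} below establishes the second
alternative. Our lower bound on $L(4,n)$ uses their starting configuration, their
vector encoding of moves, and moves of the types they consider; what is new is
the order in which the moves are made.

\xhdr{Local Search and Circuit Simulation}
The class PLS is due to Johnson, Papadimitriou and Yannakakis \cite{JPY}.
Gairing and Savani \cite{GS} prove PLS-completeness for stable outcomes of hedonic
games with numerical weights, and Scheder and Tantow \cite{ST} do so for several
problems with lexicographic objectives. In the unweighted coloring game, Ducoffe
\cite{Duc} showed that computing a Nash equilibrium is P-hard.

We borrow three standard ideas. One is to carry each bit of a circuit together
with its complement \cite{Gol}. Another is to encode a computation as a clique of
compatible local assignments, as in \cite{FGLSS}. The third is to find a
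lexicographic maximum bit by bit while keeping witnesses for the positive
answers, which is familiar from the connection between PLS and computations with
an NP oracle (see \cite{BK}).

\section{Defections and moves}\label{sec:moves}

A {\em grouping} is a partition of $V$ into {\em groups} of mutual friends. A
{\em move} is a pair $(S,T)$ in which $T$ is a group or is empty, $S$ is a
nonempty set disjoint from $T$, the nodes of $S\cup T$ are mutual friends, and
every node of $S$ is currently in a group of size less than $|S|+|T|$. Performing
the move takes the nodes of $S$ out of their groups and makes $S\cup T$ a group.
We call it an {\em $\ell$-move} if $|S|\le\ell$. We call it {\em $k$-admissible}
if either $|S|\le k-1$, or $|S|=k$ and $T=\emptyset$.

The next two lemmas are essentially contained in \cite{KL,DMC}. We prove them in
order to fix the correspondence between the two ways of counting defectors.

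\begin{lemma}\label{lem:moves}
Let $k\ge2$. The components of a $k$-stable network form a grouping with no
$k$-admissible move. Conversely, if a grouping has no $k$-admissible move, then
placing a clique on each group gives a $k$-stable network.
\end{lemma}

\begin{proof}
In a $k$-stable network no component contains two enemies, since either could gain
by deleting all its edges. Given a $k$-admissible move $(S,T)$, let the nodes of
$S$ abandon their edges and link to one another and, if $T\ne\emptyset$, to one
node of $T$ that keeps its edges. This is a profitable $k$-defection.

For the converse, suppose that $D$ defects profitably from the network of
cliques, and let $C$ be its new component. Each member of $D$ is a friend of all
other nodes in $C$. Let $\mathcal T$ be the set of groups that meet
$C\setminus D$. For $T\in\mathcal T$, the set $T\setminus D$ is still a clique and
has outside edges only to $T\cap D$. Hence $T$ meets $D$ and $T\subseteq C$. If
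$\mathcal T$ is empty, then $(D,\emptyset)$ is a move. If $\mathcal T=\{T\}$, then
$(D\setminus T,T)$ is a $(k-1)$-move. Otherwise take distinct
$T,T'\in\mathcal T$ with $|T|\ge|T'|$ and a node $v\in D\cap T'$; then $(\{v\},T)$
is a move. Each of these moves is $k$-admissible.
\end{proof}

\begin{lemma}\label{lem:lex}
Every move increases $\sum_T (n+1)^{|T|}$, where the sum is over all groups.
\end{lemma}

\begin{proof}
If the new group has size $s$, then each of the at most $n$ old groups that were
altered had size at most $s-1$, and $(n+1)^s>n(n+1)^{s-1}$.
\end{proof}

This sum has polynomially many bits, and for fixed $k$ the $k$-admissible moves
can be listed in polynomial time. So finding a $k$-stable network is in PLS, as is
finding a grouping with no $\ell$-move for fixed $\ell$. The sum also depends only
on the multiset of group sizes. Any sequence of moves is therefore shorter than
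the number of integer partitions of $n$, which is $2^{O(\sqrt n)}$.

\section{Computation of stable outcomes}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Finding a grouping with no $4$-move is PLS-hard.
\end{theorem}

For $k\ge5$, the components of a $k$-stable network form such a grouping, so
Theorem~\ref{thm:main} follows. For the same reason, finding a grouping with no
$\ell$-move is PLS-complete for every fixed $\ell\ge4$.

We first pass to a more convenient game. In it we build circuits, then switches
that let a circuit control the availability of nodes, and finally registers that
store candidate solutions.

\subsection{Hosts and tokens}

A {\em system} consists of {\em hosts} and {\em tokens}. Each host $h$ has an
integer {\em base} $b(h)$ and a set of tokens that it {\em admits}. Each token has
weight $1$ or $2$, and certain pairs of tokens {\em conflict}. In a {\em
placement}, each token is held by at most one host, which must admit it, and no
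host holds two conflicting tokens. The {\em height} of a host is its base plus the
weight it holds. The {\em level} of a token is the height of the host holding it,
or $-\infty$ if there is none.

A {\em raid} by $h$ is a nonempty set of tokens, of total weight $w\le4$, such that
\begin{itemize}
\item $h$ admits all of them and holds none of them;
\item they conflict neither with each other nor with the tokens that $h$ holds; and
\item each has level less than $\mathrm{height}(h)+w$.
\end{itemize}
A placement is {\em stable} if there is no raid.

\begin{lemma}\label{lem:system}
Given a system with bases written in unary, we can construct in polynomial time an
instance in which every grouping with no $4$-move yields a stable placement.
\end{lemma}

\begin{proof}
Choose the least $M\ge0$ such that $M+b(h)$ exceeds the total weight of all tokens
for every $h$. Represent $h$ by a block of $M+b(h)$ nodes, and a token of weight
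$w$ by a block of $w$ nodes. Two nodes are enemies exactly when their blocks
represent two different hosts, two conflicting tokens, or a host and a token it
does not admit.

Consider a grouping with no $4$-move. Nodes in the same block are friends and have
the same enemies. If two of them were in different groups, the one in the smaller
group (either, in case of a tie) could move to the other group. So each block lies
within one group. Let each host hold the tokens in its group. This is a placement,
and the group of $h$ has size $M+\mathrm{height}(h)$. A group without a host is
smaller than every group with one. Hence a raid would be a $4$-move.
\end{proof}

From now on, hosts admit only the tokens we specify, and tokens conflict only when
we say so. All assertions about heights and levels refer to an arbitrary stable
placement of the finished system. A {\em signal} is a bit determined by that
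placement.

\subsection{Circuits}

A {\em cell} is a host whose admitted tokens are divided into {\em slots}. Tokens
in one slot conflict pairwise and have a common weight, called the weight of the
slot. Tokens in different slots do not conflict, and the weights of the slots sum
to at most $4$. A cell is {\em full} if it holds a token in every slot, and its
height when full is its {\em ceiling}. We specify a cell by its ceiling and slots,
which determine its base.

\begin{lemma}\label{lem:fill}
If every empty slot of a cell with ceiling $L$ has a token of level less than $L$,
then the cell is full.
\end{lemma}

\begin{proof}
Otherwise, one such token from each empty slot would form a raid.
\end{proof}

Our logical cells start with slots of total weight $2$. Later we may attach {\em
output} tokens of total weight at most $2$, each in a new slot, keeping the ceiling
fixed. An output of a cell with ceiling $L$ is always admitted by exactly one other
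host, which is a cell with ceiling $L-1$. Thus an output that is missing from its
cell has level less than $L$, and {\em outputs can be ignored when checking the
hypothesis of Lemma~\ref{lem:fill}}.

\begin{definition}
Such a cell, with ceiling $L$, is a {\em source} for a signal $\sigma$ if, whatever
outputs are attached, it is full when $\sigma=1$ and has height at most $L-2$ when
$\sigma=0$. A {\em cable} for $\sigma$ is a source for $\sigma$ together with a
source for $\neg\sigma$ having the same ceiling.
\end{definition}

Suppose that a source for $\sigma$ with ceiling $L$ shares its output $q$ with a
cell $C$. The definition gives:
\begin{quote}
$(*)$ If $\sigma=1$, then $C$ does not hold $q$. If $\sigma=0$, then either $C$
holds $q$ or the level of $q$ is less than $L-1$, the ceiling of $C$.
\end{quote}

\xhdr{Negation and NAND}
Take one or two sources with ceiling $L$, and give each a single output of weight
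$2$. Let these outputs form one slot of a new cell $C$ with ceiling $L-1$; in
particular, if there are two of them they conflict. If all the input signals are
$1$, this slot is empty by $(*)$, and $C$ has height at most $L-3$. Otherwise $C$ is
full, by $(*)$ and Lemma~\ref{lem:fill}. So $C$ is a source for the negation, or the
NAND, of its inputs. Negating both halves of a cable gives a cable for the same
signal with ceiling one lower.

\xhdr{Copying}
Take a cable for $\sigma$ with ceiling $L$. Create cells $C$ and $C'$ with ceiling
$L-1$, each having two slots of weight $1$. The first slot of $C$ is an output of
the source for $\neg\sigma$, and the first slot of $C'$ is an output of the source
for $\sigma$. The second slot of both is one new token, the {\em link}.

Suppose $\sigma=1$. By $(*)$ the first slot of $C'$ is empty, so $C'$ has height at
most $L-2$. Hence the link has level less than $L-1$ unless $C$ holds it. By $(*)$
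the same is true of the token in the first slot of $C$, and Lemma~\ref{lem:fill}
shows that $C$ is full. Now $C'$ lacks the link as well, so its height is at most
$L-3$. The case $\sigma=0$ is symmetric. Thus $(C,C')$ is a cable for $\sigma$.

This used only one unit of output from each source, so we can do it twice and get
two cables from one. Observe that filling $C$ may take four separate tokens at once:
its input, the link, and two outputs.

\begin{lemma}\label{lem:circuit}
Consider a circuit of depth $d$ made of negations, two-input NAND gates and
two-output copy gates, with each wire used at most once. From cables for its inputs
with ceilings at least $L$, we can build cables for its outputs with any prescribed
ceilings that are at most $L-3d$. The number of hosts and tokens is polynomial in
the size of the circuit and the range of the ceilings.
\end{lemma}

\begin{proof}
Cables can be lowered at will, negated by exchanging their halves, and copied with
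a drop of one. For a NAND gate, bring both cables to a common ceiling $L'$ and copy
them. Applying NAND and then negation to the first copies gives a source for the
AND with ceiling $L'-3$. Lowering the second copies once and applying NAND gives the
complementary source with ceiling $L'-3$.
\end{proof}

\subsection{Switches}

A source changes the level of a token by only a few units. We need to make this
change as large as we like.

\begin{definition}
A {\em $(\lo,\hi)$-switch} for a token $q$, driven by a signal $\sigma$, is a host
$E$ admitting $q$ such that
\begin{itemize}
\item if $\sigma=1$, then $q$ has level at least $\hi$;
\item if $\sigma=0$ and $E$ holds $q$, then $q$ has level at most $\lo$.
\end{itemize}
The switch may use auxiliary tokens, which do not conflict with $q$, and auxiliary
hosts, which do not admit $q$. The two properties must hold no matter which other
hosts admit $q$ and which other tokens conflict with it.
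\end{definition}

\begin{lemma}\label{lem:switch}
For every token $q$ and all integers $\lo<\hi$, a $(\lo,\hi)$-switch for $q$ driven
by $\sigma$ can be built from $O(\hi-\lo)$ new hosts and tokens and $O(\hi-\lo)$
cables for $\sigma$, with prescribed ceilings between $\lo+1$ and $\hi+6$.
\end{lemma}

\begin{proof}
We first build an $(L-3,L)$-switch for a token $q$ of weight $1$. From a cable with
ceiling $L+1$, construct the cells $C,C'$ used for copying; they have ceiling $L$.
Give $C$ two more slots of weight $1$. One is $q$. The other is an output $q'$,
shared with a new cell of ceiling $L-1$ that admits nothing else. We claim that $C$
is the required switch.

If $\sigma=1$ and $q$ had level less than $L$, then the argument for copying would
still show that $C$ is full, giving $q$ level $L$, a contradiction. If $\sigma=0$,
the argument that $C'$ is full does not involve $q$. So $C$ lacks both its input and
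the link, and has height at most $L-2$. By Lemma~\ref{lem:fill} the new cell holds
$q'$, and hence $C$ has height at most $L-3$. This proves the claim.

Next let $q$ have weight $w$, and suppose we can build switches with gap $w+2$ for
tokens of weight $1$. Let $E$ be a host with base $b=\lo-w$ that admits $q$ and new
tokens $e_1,\dots,e_J$ of weight $1$, where $J=\hi-b$. Give $e_j$ a
$(b+j-1,\;b+j+w+1)$-switch driven by $\neg\sigma$. Let $t$ be the number of tokens
$e_j$ that $E$ holds, so that the height of $E$ lies between $b+t$ and $b+t+w$.
\begin{itemize}
\item Suppose $\sigma=1$. If $t<J$, then $E$ lacks some $e_j$ with $j\le t+1$. This
token is in its own switch or is unplaced, so its level is at most $b+j-1\le b+t$,
and $\{e_j\}$ is a raid by $E$. Therefore $t=J$, and $E$ has height at least $\hi$.
Either $E$ holds $q$, or $q$ has level at least $\hi+w$ because $\{q\}$ is not a
raid. In both cases $q$ has level at least $\hi$.
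\item Suppose $\sigma=0$. If $t>0$, then $E$ holds some $e_j$ with $j\ge t$. The
switch of $e_j$ guarantees it level at least $b+t+w+1$, which exceeds the height of
$E$. Therefore $t=0$, and $E$ has height at most $b+w=\lo$.
\end{itemize}
So $E$ is a $(\lo,\hi)$-switch for $q$.

For $w=1$ we need gap $3$, which the first construction supplies. This gives every
gap for weight $1$, using $\hi-\lo+1$ cables with ceilings in $[\lo+3,\hi+3]$. In
particular it gives gap $4$, which is what we need for $w=2$. That case uses
$5(\hi-\lo+2)$ cables with ceilings in $[\lo+1,\hi+6]$.
\end{proof}

\subsection{Registers}

Fix an instance of an arbitrary problem in PLS. We may assume that its solutions
have a fixed length and that a nonnegative integer value is to be maximized. Call an
$m$-bit string {\em good} if it consists of the value of a feasible solution, in
binary of fixed length, followed by that solution. We compare strings
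lexicographically. By the definition of PLS, we can construct in polynomial time a
good string $x^{(0)}$, a circuit $\Gamma$ recognizing the good strings, and a circuit
computing a map $F$ on $m$-bit strings with the following property. If $x$ is good
and its solution is not locally optimal, then $F(x)$ is good and $F(x)>x$.

\xhdr{Records}
Suppose that $\Gamma$ has $N$ vertices, namely $m$ inputs and some gates of fan-in at
most two, one of which is the output gate. We define {\em record tokens} of weight
$2$, each carrying a partial assignment to these vertices. For input $s$ there are two
tokens, $[s\mapsto0]$ and $[s\mapsto1]$. For a gate there is one token for each
assignment to its predecessors, extended by the resulting value of the gate. For the
output gate we keep only the tokens giving it value $1$. Two record tokens conflict
if they assign different values to some vertex.

Distinct tokens for the same vertex conflict, so a conflict-free set has at most $N$
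tokens. A conflict-free set of $N$ tokens describes an accepting computation of
$\Gamma$ on some string $z$, and we call it the {\em record} of $z$. The strings with
records are exactly the good ones.

For $i=1,\dots,m$ we create a host $R_i$ with base $0$, called a {\em register}. It
admits its own copy of the record tokens, from which $[i\mapsto0]$ is omitted.

\xhdr{Ladders}
Let $H_i=(m+1-i)\Delta$, for a positive integer $\Delta$ to be chosen later. The
register $R_i$ also admits tokens called {\em rungs}, arranged in a sequence of steps
of two kinds. A {\em plain step} has weight $1$ and consists of one rung of weight $1$.
A {\em reading step for position $s$} has weight $2$ and consists of two conflicting
rungs of weight $2$, labeled $0$ and $1$. The rung labeled $\beta$ also conflicts with
the register's token $[s\mapsto1-\beta]$, if that token exists.

The sequence begins with $H_i$ plain steps. Then, for each $s=1,\dots,m$, it has a
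reading step for $s$, a plain step, and a second reading step for $s$. Let $W_j$ be the
total weight of the first $j$ steps. Each rung of step $j$ is the one initial slot of a
cell of its own, its {\em home}, with ceiling $2N+W_j-1$. Homes of rungs of weight $2$
may be given outputs. Put $h_i=2N+H_i+5m$.

\begin{lemma}\label{lem:register}
Whichever other hosts admit the record tokens, $R_i$ is in one of two states.
\begin{itemize}
\item {\em Down:} it holds fewer than $N$ record tokens and no rung. Its height is
between $0$ and $2N-2$.
\item {\em Up:} it holds the record of a good string $z$ with $z_i=1$, and one rung
from every step. At each reading step for $s$, this is the rung labeled $z_s$. Its
height is $h_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $R_i$ holds fewer than $N$ record tokens but holds a rung. Let $j$ be the
last step from which it holds one. That rung has level at most $2N-2+W_j$, which is below
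the ceiling of its home. By Lemma~\ref{lem:fill} the home is full, a contradiction.

Suppose instead that $R_i$ holds the record of $z$. Then $z$ is good and $z_i=1$. Exactly
one rung of each step is compatible with this record. If $R_i$ misses some step, let $j$
be the first, so that $R_i$ has height at least $2N+W_{j-1}$. The compatible rung of step
$j$ has weight $W_j-W_{j-1}$. It is at home or unplaced, so its level is less than
$2N+W_j$. It therefore forms a raid by $R_i$, a contradiction.
\end{proof}

Let $x^{(i)}$ be the string recorded in $R_i$ if the register is up, and $0^m$ if it is
down. Consider the rung labeled $1$ in a reading step for $s$. If $x^{(i)}_s=1$, then
$R_i$ holds it, and its home is at least two below its ceiling. If $x^{(i)}_s=0$, then
$R_i$ does not hold it, and its home is full by Lemma~\ref{lem:fill}. So this home is a
source for $\neg x^{(i)}_s$. The two reading steps for $s$ give two such sources, with
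ceilings differing by $3$. Negating the higher one three times, we obtain {\em a cable for
$x^{(i)}_s$ with ceiling greater than $2N+H_i$}.

\subsection{The reduction}

Define
\[
p_i=x^{(i)}_i,\qquad p=p_1\cdots p_m,\qquad
x=\max\{x^{(0)},x^{(1)},\dots,x^{(m)}\},\qquad y=F(x).
\]
Thus $p_i=1$ exactly when $R_i$ is up. The string $x$ is good, since it equals $x^{(0)}$
or the string of a register that is up. We finish the system by attaching two kinds of
switches to the record tokens of each $R_i$.
\begin{itemize}
\item For $s<i$, the token $[s\mapsto\beta]$ gets a {\em veto switch}. This is a
$(0,h_i+1)$-switch whose signal is $1$ exactly when $\beta\ne p_s$.
\item Every record token gets a {\em write switch}. This is a $(0,2N)$-switch whose
signal is $1$ exactly when the token disagrees with the computation of $\Gamma$ on $y$.
\end{itemize}

\xhdr{Size of the Construction}
We must check that the switches can be supplied with cables. There are $O(mN)$ switches,
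each needing $O(h_1)$ cables. A veto signal is some $p_s$ or its negation. The write
signals are computed from the bits $x^{(i)}_s$ by a polynomial-size circuit that does not
depend on $\Delta$. Copy the cable for each $p_s$ once, to separate these two uses, and
produce the required number of cables for each signal by a balanced tree of copy gates.
All these circuits, including the copying, have depth at most
$d=d_0+O(\log(mNh_1))$, where $d_0$ is polynomial in the size of the given instance.

The veto switches of $R_i$ need ceilings at most $h_i+7=2N+H_i+5m+7$. Their inputs come
from registers $R_s$ with $s<i$, at ceilings above $2N+H_i+\Delta$. The write switches need
ceilings at most $2N+6$, and their inputs have ceilings above $2N+\Delta$. So
Lemma~\ref{lem:circuit} applies provided that $\Delta\ge3d+5m+7$. Since $d$ grows only
logarithmically with $\Delta$, a polynomially bounded $\Delta$ satisfies this. The system
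then has polynomially many hosts and tokens, its bases are polynomially bounded in
absolute value, and it can be written down in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:system}, a grouping with no $4$-move gives a stable placement, from which
we can compute $x$. We show that the solution contained in $x$ is locally optimal.

First, if $R_i$ is up, then $x^{(i)}$ begins with $p_1\cdots p_i$. Indeed, the tokens held
by $R_i$ have level $h_i$, whereas a token $[s\mapsto\beta]$ with $s<i$ and $\beta\ne p_s$
has level at least $h_i+1$ because of its veto switch. It follows that $x\ge p$. This is
clear if no register is up. Otherwise, let $R_i$ be the last register that is up; then
$x\ge x^{(i)}\ge p_1\cdots p_i0\cdots0=p$.

Now suppose that the solution in $x$ is not locally optimal. Then $y$ is good and
$y>x\ge p$. At the first position $j$ where $y$ and $p$ differ, we have $y_j=1$ and
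$p_j=0$. So $R_j$ admits the entire record of $y$, and $R_j$ is down. Every token it holds
has level less than $2N$, hence has write signal $0$, and hence belongs to the record of
$y$.

Since $R_j$ is down, it lacks some token $q$ of that record. The write signal of $q$ is $0$.
If $q$ has a veto switch, then that signal is also $0$, because $y$ agrees with $p$ before
position $j$. The only hosts admitting $q$ are $R_j$ and these switches, so $q$ has level at
most $0$. But $R_j$ has nonnegative height and holds nothing that conflicts with $q$. Thus
$\{q\}$ is a raid by $R_j$, contradicting stability.
\end{proof}

\section{Convergence to stable outcomes}\label{sec:time}

The bound $L(3,n)=\Omega(n^2)$ is proved in \cite{DMC}, and the upper bound
$2^{O(\sqrt n)}$ was recalled in Section~\ref{sec:moves}. The two theorems of this section,
together with Lemma~\ref{lem:moves}, supply the rest of Theorem~\ref{thm:time}.

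\subsection{Three movers}

\begin{theorem}\label{thm:three}
From any grouping, every sequence of $4$-admissible moves has length $O(n^2)$. In
particular, this holds for every sequence of $3$-moves.
\end{theorem}

The sum of the cubes of the group sizes is a natural potential, but it can be as large as
$n^3$. We will reduce the large sizes by offsets before cubing them, in such a way that
groups of nearly equal size get the same offset.

Describe a grouping by its vector $x\in\mathbb Z^{n+1}$ of group sizes, padded with zeros,
and write $s_+=\max(s,0)$. Let $g=\max(4,\lceil\sqrt n\,\rceil)$ and $a_r=g+2(g-r)_+$. For
a vector $u$, let $u_{[1]}\ge u_{[2]}\ge\cdots$ be its coordinates in sorted order. Define,
on $\mathbb R^{n+1}$,
\[
K(u)=3\sum_r a_r^2\,u_{[r]},\qquad
\Phi(x)=\min_{u\ge0}\Big\{\sum_i (x_i-u_i)_+^3+K(u)\Big\}.
\]
The minimum is attained because $K(u)\ge3g^2\sum_i u_i$ for $u\ge0$. Since $a_r$ is
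nonincreasing, $K$ is a maximum of linear functions, one for each ordering of the
coordinates. The expression in braces is thus jointly convex in $(x,u)$, so $\Phi$ is
convex. It is also symmetric. For a vector of group sizes, the choice $u=x$ gives
$0\le\Phi(x)\le27g^2n$.

\begin{lemma}\label{lem:offset}
Let $u$ attain the minimum for a vector $x$ of group sizes. If $u_i>0$, then $x_i-u_i\ge g$.
If $|x_i-x_j|\le2$, then $u_i=u_j$.
\end{lemma}

\begin{proof}
Suppose $u_i>0$, and let $r$ be the number of coordinates of $u$ that are at least $u_i$.
Decreasing $u_i$ slightly lowers $K$ at rate $3a_r^2$ and raises the sum of cubes at rate
$3(x_i-u_i)_+^2$. By optimality, $x_i-u_i\ge a_r\ge g$. This proves the first assertion.
Applied to all $r$ coordinates, it also gives $rg<n\le g^2$. Hence $r<g$ and
$a_r-a_{r+1}=2$.

Now suppose $u_j<u_i$. Increasing $u_j$ slightly raises $K$ at rate at most $3a_{r+1}^2$, so
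optimality gives $x_j-u_j\le a_{r+1}$. Therefore $x_i-x_j\ge2+u_i-u_j>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The potential
\[
\Psi(x)=\Phi(x)+\sum_i x_i^2+18\sum_i(x_i-3)_+^2
\]
is nonnegative and $O(n^2)$. We show that it increases by at least $2$ under every
$4$-admissible move $(S,T)$.

Let the move take $x$ to $x'$, and put $t=|T|$ and $j=|S|$. Remove the nodes of $S$ one at a
time, noting the size of each node's group just before it leaves. Sort these sizes as
$s_1\le\dots\le s_j$; all are at most $t+j-1$. For any function $f$, writing
$\nabla f(s)=f(s)-f(s-1)$, we have
\begin{equation}\label{eq:change}
\sum_i f(x'_i)-\sum_i f(x_i)=\sum_{l=1}^j\big(\nabla f(t+l)-\nabla f(s_l)\big).
\end{equation}
Also, if $u$ attains the minimum for $x'$, then
\begin{equation}\label{eq:phi}
\Phi(x')-\Phi(x)\ge\sum_i\big((x'_i-u_i)_+^3-(x_i-u_i)_+^3\big).
\end{equation}
There are three cases.
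\begin{itemize}
\item Suppose $j\le3$ and $s_l\le t+l$ for all $l$. Then \eqref{eq:change} is nonnegative
for every convex $f$. By the theorems of Hardy--Littlewood--P\'olya and Birkhoff (see
\cite{MOA}), this means that $x$ is a convex combination of permutations of $x'$. Each term
of $\Psi$ is symmetric and convex, so none decreases. Since $s_j<t+j$, the term
$\sum_i x_i^2$ increases by at least $2$.

\item Suppose $j\le3$ and $s_l>t+l$ for some $l$. This forces $j=3$ and $s_1=s_2=s_3=t+2$,
so four coordinates change from $(t,t+2,t+2,t+2)$ to $(t+3,t+1,t+1,t+1)$. The change in
$\sum_i f(x_i)$ is then a third difference of $f$. This is zero for $f(s)=s^2$. It is
nonnegative for $f(s)=(s-3)_+^2$, whose second differences are $\dots,0,0,1,2,2,\dots$. By
Lemma~\ref{lem:offset}, $u$ has a common value $c$ on the four coordinates, and either $c=0$
or $t+1-c\ge g$. In both cases $t-c\ge0$. So the right side of \eqref{eq:phi} is a third
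difference of $(s-c)^3$, which equals $6$.

\item Suppose $j=4$, so that $T=\emptyset$ and every $s_l\le3$. The altered coordinates of
$x'$ are at most $4\le g$, so $u$ vanishes on them by Lemma~\ref{lem:offset}. By
\eqref{eq:change} and \eqref{eq:phi}, the first two terms of $\Psi$ change in total by at
least $(64+16)-4(19+5)=-16$. The third increases by $18$.\qedhere
\end{itemize}
\end{proof}

\subsection{Four or more movers}

With a fourth mover, the numbers of groups of the various sizes can be made to act as a
counter whose digits stay bounded.

\begin{theorem}
For $n\ge64$, we have $L(4,n)\ge2^{\sqrt n/2-5}$.
\end{theorem}

\begin{proof}
Let all nodes be friends, and let $m=\lfloor\sqrt n/2\rfloor-2$. Starting from singletons,
use $1$-moves to form eight groups of each size $1,\dots,m+1$. This takes
$4(m+1)(m+2)\le n$ nodes, and the others remain singletons.

Represent a grouping by the polynomial $\sum_T z^{|T|}$. We use two kinds of moves. In $A_i$,
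one node moves between two groups of size $i+1$, which adds $(z-1)^2z^i$ to the polynomial.
In $B_i$, for $i\ge3$, a group of size $i-2$ receives one node from each of four groups of
size $i+1$. The new group has size $i+2$, so this is a $4$-move, and it adds
\[
z^{i+2}-4z^{i+1}+4z^i-z^{i-2}=(z-1)^2\,(z^i-2z^{i-1}-z^{i-2}).
\]
Define sequences of moves by concatenation:
\[
P_1=A_1,\qquad P_2=A_2,\qquad P_i=P_{i-1}\,P_{i-1}\,P_{i-2}\,B_i\quad(i\ge3).
\]
By induction, the net effect of $P_i$ is to add $(z-1)^2z^i$.

We claim that every proper prefix of $P_i$ adds $(z-1)^2\sum_{j<i}d_jz^j$ for some digits
$d_j\in\{0,1,2\}$. For $i\le2$ the only proper prefix is empty. For $i\ge3$, omitting the
factor $(z-1)^2$, the effect of a proper prefix has one of the forms
\[
Q,\qquad z^{i-1}+Q,\qquad 2z^{i-1}+Q',\qquad 2z^{i-1}+z^{i-2},
\]
where $Q$ and $Q'$ come from proper prefixes of $P_{i-1}$ and $P_{i-2}$ respectively. By
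induction they have degrees below $i-1$ and $i-2$ and digits in $\{0,1,2\}$, which proves
the claim.

A proper prefix of $P_m$ therefore changes the number of groups of size $j$ by
$d_j-2d_{j-1}+d_{j-2}\ge-4$. So before each move there are at least four groups of every size
$1,\dots,m+1$, and this is enough to perform it. Hence all of $P_m$ can be carried out, and
its length is at least $2^{m-2}\ge2^{\sqrt n/2-5}$.
\end{proof}

\end{document}
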